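\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\la}{\lambda}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\VV}{\mathcal V}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oo}{\mathbf o}
\newcommand{\Pois}{\mathrm{Pois}}

\begin{document}

\title{Frogs on leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the frog model on the $d$-ary tree of depth $n$, each vertex carries a Poisson($\la$) number of sleeping particles. A particle that is woken performs simple random walk for a prescribed lifetime and wakes the particles it meets. Hermon proved that the susceptibility, the least lifetime for which every vertex is visited, is with high probability of order $\frac n\la\log\frac n\la$, with constants independent of $d$. We give a short and elementary proof of this theorem for the same range of densities. We observe the walks only on the leaves, where they become random walks on a finite group with an explicit step distribution. The upper bound then follows from a union bound and a deterministic induction, and the lower bound from random translations and convexity. The same estimates yield Hermon's bound on the cover time.
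\end{abstract}

\section{Introduction and results}

The \emph{frog model} describes an infection carried by random walkers. It was first investigated on infinite graphs, notably on $\Z^d$ \cite{TW,AMP} and on regular trees, where it passes from transience to recurrence as the density of particles grows \cite{HJJ1}. This paper concerns the finite $d$-ary tree $\cT_{d,n}$ of depth $n$, in which every vertex other than a leaf has $d\ge2$ children. We write $\VV$ for its vertex set.

Place independent $\Pois(\la)$ numbers of particles on the vertices, and plant one more particle at an arbitrary vertex $\oo$, the \emph{origin}. At time $0$ only the particles at $\oo$ are awake. Once awake, a particle takes $\tau$ steps of a simple random walk (SRW), wakes the sleeping particles on its path, and dies. The \emph{susceptibility} $\cS(\cT_{d,n})$ is the least lifetime $\tau$ for which all vertices get visited. The \emph{cover time} $\CT(\cT_{d,n})$ is the time needed to visit all vertices when $\tau=\infty$.

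Benjamini asked whether the susceptibility is at most polynomial in $n$, and whether the cover time is $|\VV|^{o(1)}$. Hermon \cite{H} answered both questions, and his main result is the following theorem. Our purpose is to give a simpler proof of it. Throughout, $d$ is fixed, $n\to\infty$, the density $\la=\la_n$ and the origin may depend on $n$, and
\[
s:=\frac n\la\log\frac n\la .
\]
We write w.h.p.\ for ``with probability tending to $1$''.

\begin{maintheorem}[{\cite[Theorem 1]{H}}]\label{thm:1}
There are absolute constants $c,C>0$ such that the following hold for every $d\ge2$ and every choice of origins.
\begin{itemize}
\item[(i)] If $d^{-n}n^2\log d\le\la_n\le\log n$, then $\cS(\cT_{d,n})\le Cs$ w.h.p.
\item[(ii)] If $d^{-n}n\log d\le\la_n$ and $\la_n=o(n)$, then $\cS(\cT_{d,n})\ge cs$ w.h.p.
\end{itemize}
In particular, for each fixed $\la>0$, w.h.p.\ $c/2\le\la\cS(\cT_{d,n})/(n\log n)\le2C$.
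\end{maintheorem}

\begin{rem}
In \cite{H} part (i) is stated for $\la_n\le c'\log n$, with an unspecified constant $c'>0$. Our proof gives $c'=1$, $c=1/200$ and $C=10^7$.
\end{rem}

A short additional argument recovers Theorem 2 of \cite{H}, with the base $3$ there replaced by $e$.

\begin{maintheorem}\label{thm:2}
If $d\ge2$ and $\la_n\ge d^{-n}n^2\log d$, then w.h.p.\ $\CT(\cT_{d,n})\le\max\{n,s\}\,e^{3\sqrt{\log|\VV|}}$.
\end{maintheorem}

The proof of Theorem \ref{thm:1} in \cite{H} rests on sharp heat kernel and hitting time estimates for SRW on $\cT_{d,n}$. Its upper bound is a recursion over ``internally conquered'' subtrees, a notion designed to control the dependence between scales. Its lower bound treats two ranges of $\la$ separately. One uses a second moment computation, and the other uses Matthews' method \cite{M} and Aldous' concentration theorem for cover times \cite{A}. We avoid all of these, as follows.
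\begin{itemize}
\item The walk observed on the leaves has i.i.d.\ increments. One exact formula for its returns, Lemma \ref{lem:est}(i), takes the place of the heat kernel estimates.
\item We wake small subtrees completely before going on to larger scales. Since waking is transitive, the recursion becomes deterministic and no independence between scales is needed.
\item For the lower bound we cut the walks into pieces and translate each piece at random. Different subtrees then become conditionally independent, and Jensen's inequality handles the whole range of $\la$ at once.
\end{itemize}

\subsection{Organization of the paper}
We construct the model in \S\ref{s:model} and state the random walk estimates in \S\ref{s:key}. The upper bound of Theorem \ref{thm:1} is proved in \S\ref{s:upper}, Theorem \ref{thm:2} in \S\ref{s:cover}, and the lower bound of Theorem \ref{thm:1} in \S\ref{s:lower}. The estimates of \S\ref{s:key} are proved in the appendix. Nothing in \S\ref{s:cover} is needed for Theorem \ref{thm:1}, and no result from the papers we cite is used in any proof.

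\subsection{Related work and further questions}
Several ideas below come from \cite{H}. For the upper bound these are the choice of scales, the splitting of the particles into two families to pass from a positive fraction of the leaves to all of them, and the use of particles that cross between sibling subtrees. For the lower bound they are the reduction to independent walks on the leaves and the choice of one test leaf in each subtree. The symmetry behind Lemma \ref{lem:walk} also appears there, in the heat kernel estimates.

The walk on the leaves is a \emph{hierarchical random walk}; see Dawson, Gorostiza and Wakolbinger \cite{DGW}, and see \cite{BGPW} for the relation between walks on trees and jump processes on their boundaries. Bounding a range through self-intersections is a standard device, as is the Kac-type moment bound in \S\ref{s:lower}.

The susceptibility of tori and expanders is treated in \cite{BFHM}, and that of tori with heavy-tailed walks in \cite{AHS}. Hoffman, Johnson and Junge \cite{HJJ2} showed that the cover time of $\cT_{d,n}$ has a fast and a slow regime. Rivera, Sauerwald and Sylvester \cite{RSS} studied the covering of the binary tree by independent stationary walks. We know of no proof of Theorem \ref{thm:1} other than the one in \cite{H}.

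Hermon expects Theorem \ref{thm:1}(i) to remain true up to $\la_n=o(n)$. We do not prove this extension. It would require the particles at internal vertices, since a particle at a leaf cannot reach the root when its lifetime is below $n$.

\subsection{Notation}
Let $\cL$ be the set of leaves and $N:=|\cL|=d^n$, so that $|\VV|\le2N$. The \emph{height} $h(v)$ of a vertex is its distance from $\cL$. Identify $\cL$ with the group $\Z_d^n$, where the $i$th coordinate of a leaf records which child is taken at height $i$ on the way down from the root. Translations of $\cL$ extend to automorphisms of the tree.

Let $\Gamma_j$ be the subgroup of elements supported on the first $j$ coordinates. Its cosets are called \emph{$j$-balls}. They are the leaf sets of the subtrees rooted at height $j$, and each has $d^j$ elements. In \S\S\ref{s:upper}--\ref{s:lower} we assume that $n$ is sufficiently large.

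\section{Construction of the model}\label{s:model}
Give each particle an independent infinite SRW starting from its initial vertex, which we call its \emph{home}. The set $\cR_\tau$ of vertices visited with lifetime $\tau$ is the smallest set that contains $\oo$ and the first $\tau$ steps of every particle whose home it contains. Thus $\cS(\cT_{d,n})=\min\{\tau:\cR_\tau=\VV\}$. At any time the visited set is connected, so all vertices have been visited as soon as all leaves have.

From now on ``particle'' excludes the planted one unless we say otherwise. We use Poisson thinning in the following form. If a walk from any vertex of a set $A$ has a given property with probability at least $p$, then
\begin{equation}\label{e:thin}
\PP[\text{no particle with home in $A$ has the property}]\le e^{-\la p|A|}.
\end{equation}

\section{Key estimates for the walk on the leaves}\label{s:key}
Given a SRW on $\cT_{d,n}$, let $Y_0,Y_1,\ldots$ be its positions at the successive times when it is in $\cL$. We call this the \emph{leaf walk}, write $\PP_x$ for its law when $Y_0=x$, and put $R_i:=\{Y_0,\ldots,Y_i\}$. The \emph{height} $H_i$ of the $i$th jump is the largest height reached by the SRW between $Y_{i-1}$ and $Y_i$.

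\begin{lem}\label{lem:walk}
The pairs $(H_i,Y_i-Y_{i-1})$, $i\ge1$, are i.i.d.\ and independent of $Y_0$. Given $H_i=j$, the increment $Y_i-Y_{i-1}$ is uniform on $\Gamma_j$. Moreover,
\[
q_j:=\PP[H_i\ge j]=\frac1{1+d+\cdots+d^{j-1}},\qquad1\le j\le n.
\]
\end{lem}

Set $q_{n+1}:=0$. For $1\le j\le n$ we have $d^{-j}\le\frac12d^{1-j}\le q_j\le d^{1-j}$ and $q_{j+1}\le q_j/2$. The time $\sigma_j:=\min\{i\ge1:H_i\ge j\}$ is geometric with mean $1/q_j$.

\begin{lem}\label{lem:est}
Let $1\le j\le n$ and $t\ge1$ be integers.
\begin{itemize}
\item[(i)] $\E\,|\{0\le i<\sigma_j:Y_i=Y_0\}|=j$.
\item[(ii)] $\PP[|R_{t-1}|\le a]\le2a(j+td^{-j})/t$ for every $a>0$.
\item[(iii)] If $t\ge n$, a SRW started at any vertex completes $Y_0,\ldots,Y_{2t}$ within $60t$ steps with probability at least $1-N^{-2}$.
\end{itemize}
\end{lem}

The next proposition expresses a single fact: after a high jump, the walk covers a uniformly translated set of about $t/k$ leaves.

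\begin{prop}\label{prop:patch}
Let $t\ge1$ and $1\le k\le n$ be integers with
\begin{equation}\label{e:tk}
tq_{k+1}\le\tfrac12<tq_k\qquad\text{and}\qquad t\le kd^k .
\end{equation}
Put $r:=t/(64k)$ and call the $k$-balls \emph{blocks}. Let $x$ be a leaf and $b$ its block.
\begin{itemize}
\item[(i)] If $A\subseteq b$ and $|A|\ge d^k/2$, then $\PP_x[|R_{2t}\cap A|\ge r]\ge1/96$.
\item[(ii)] If $y\in b$, then $\PP_x[y\in R_{2t}]\ge r/(8d^k)$.
\item[(iii)] Let $k\le j<j'\le n$ and $u\ge t$. If $B'$ is a $j$-ball inside the $j'$-ball of $x$, then
\[
\PP_x\big[|R_{2u}\cap b'|\ge r\text{ for some block }b'\subseteq B'\big]\ge\tfrac1{16}\,d^{j-j'}\min\{1,uq_{j'}\}.
\]
\end{itemize}
\end{prop}

\section{Proof of the upper bound in Theorem \ref{thm:1}}\label{s:upper}

\subsection{Parameters and reduction to the leaves}
The hypothesis on $\la$ gives $n/\la\to\infty$ and $n/2\le s\le N$. Let
\[
t:=\lceil10^5s\rceil,\qquad k:=\min\{j\ge1:tq_{j+1}\le\tfrac12\},\qquad r:=t/(64k).
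\]
Then $t\ge n$, $k\le n$ and $tq_k>\frac12$, so $d^{k-1}<2t$. If $k<n$ then $t\le d^k$, and if $k=n$ then $t\le10^5d^k$. Hence $k\to\infty$ and \eqref{e:tk} holds. Also $k<1+\log_d(2t)\le2\log_d(n/\la)$, which gives
\begin{equation}\label{e:r}
\la r\ge\frac{10^5}{128}\,n\log d\ge600\log N,\qquad\text{and so}\qquad e^{-\la r/200}\le N^{-3}.
\end{equation}

In this section a particle \emph{visits} $y$ if $y$ lies in the set $R_{2t}$ of its leaf walk. A \emph{chain} with $m\ge0$ links is a sequence of leaves $x_0,\ldots,x_m$ in which each $x_{i+1}$ is visited by a particle with home $x_i$. For $A,A'\subseteq\cL$, say that $A$ \emph{wakes} $A'$ if every leaf of $A'$ ends a chain that starts in $A$. This relation is transitive.

By Lemma \ref{lem:est}(iii), outside an event of probability at most $(1+\la N)N^{-2}=o(1)$, the planted particle and all particles with homes in $\cL$ complete $Y_0,\ldots,Y_{2t}$ within $60t$ steps. To prove that w.h.p.\ $\cS(\cT_{d,n})\le60t\le10^7s$, it therefore suffices to show that
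\begin{equation}\label{e:goal}
\text{w.h.p.\ the set of leaves visited by the planted particle wakes }\cL .
\end{equation}

\subsection{The base case}

\begin{prop}\label{prop:block}
Let $b$ be a block and let $F\subseteq b$ be a fixed set. With probability at least $1-e^{-\la|F|/200}-2N^{-2}$, the set $F$ wakes $b$ through chains contained in $b$.
\end{prop}

\begin{proof}
Color each particle red or blue by a fair coin. This gives two independent families of density $\la/2$. Put $F_0:=F$ and $A_i:=F_0\cup\cdots\cup F_i$, where $F_{i+1}$ is the set of leaves of $b\setminus A_i$ visited by red particles with homes in $F_i$. Revealing $F_0,\ldots,F_i$ does not involve the particles of $F_i$. So if $|A_i|\le d^k/2$, then \eqref{e:thin} and Proposition \ref{prop:patch}(i), applied to $b\setminus A_i$, give
\[
\PP\big[|F_{i+1}|<r\mid F_0,\ldots,F_i\big]\le e^{-\la|F_i|/192}.
\]
By \eqref{e:r} this is at most $N^{-3}$ when $|F_i|\ge r$. Sum over the first index $i\le N$ at which $|A_i|\le d^k/2$ and $|F_{i+1}|<r$. We find that, except with probability $e^{-\la|F|/200}+N^{-2}$, each generation adds at least $r$ leaves until $|A_i|>d^k/2$.

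Condition on the red particles and suppose that this happens. By Proposition \ref{prop:patch}(ii), the blue particles with homes in $A_i$ all miss a given leaf of $b$ with probability at most
\[
\exp\Big(-\frac\la2\cdot\frac{d^k}2\cdot\frac r{8d^k}\Big)\le N^{-3}.
\]
A union bound over the leaves of $b$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:plant}
W.h.p.\ the set of leaves visited by the planted particle wakes some block.
\end{lem}

\begin{proof}
Let $t':=\lceil t/\sqrt n\rceil$, and let $F$ be the set $R_{t'-1}$ of the planted particle. It lies in one block with probability at least $1-(t'-1)q_{k+1}\ge1-1/\sqrt n$. By Lemma \ref{lem:est}(ii), \eqref{e:tk} and \eqref{e:r},
\[
\PP[\la|F|\le n^{1/4}]\le\frac{4kn^{1/4}}{\la t'}\le\frac{n^{3/4}}{16\la r}=o(1).
\]
Since $F$ is independent of the other particles, Proposition \ref{prop:block} applies.
\end{proof}

\subsection{The recursion step}

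\begin{lem}\label{lem:cross}
Let $k\le j<n$, and let $B\ne B'$ be $j$-balls in the same $(j+1)$-ball. With probability at least $1-3N^{-2}$, the ball $B$ wakes some block contained in $B'$.
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:patch}(iii) with $u=t$ and $j'=j+1$, noting that $tq_{j+1}\le\frac12$. The number of particles with homes in $B$ that visit at least $r$ leaves of a single block in $B'$ is Poisson, with mean at least
\[
\la d^j\cdot\frac{tq_{j+1}}{16d}\ge\frac{\la t}{32d}=\frac{2k}d\,\la r\ge\la r .
\]
So with probability at least $1-N^{-3}$, the particles of $B$ visit a subset $F$ of some block $b\subseteq B'$ with $|F|\ge r$. Choose $b$ and $F$ as functions of these particles. The particles of $B'$ are independent of this choice, so by Proposition \ref{prop:block} the set $F$ wakes $b$ with conditional probability at least $1-N^{-3}-2N^{-2}$.
\end{proof}

\begin{proof}[Proof of \eqref{e:goal}]
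There are at most $2dN$ pairs $(B,B')$ as in Lemma \ref{lem:cross}, so w.h.p.\ its conclusion holds for all of them. On this event we show, by induction on $j\ge k$, that \emph{every block wakes the $j$-ball containing it}.

For $j=k$ there is nothing to prove. Assume the claim for $j$. A block then wakes its $j$-ball $B$. For any other $j$-ball $B'$ in the same $(j+1)$-ball, $B$ wakes a block of $B'$, and that block wakes $B'$. Transitivity gives the claim for $j+1$. Taking $j=n$, every block wakes $\cL$, and Lemma \ref{lem:plant} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{s:cover}
Adding particles cannot increase the cover time, and $s\le n$ when $\la=\log n$. We may therefore assume that $\la\le\log n$ and keep the parameters of \S\ref{s:upper}. The idea is to run the same induction several levels at a time. Let
\[
m:=\big\lceil\tfrac12\sqrt{n/\log d}\,\big\rceil,\qquad u:=td^{2m},
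\]
and define visits and chains using $R_{2u}$ in place of $R_{2t}$. By Lemma \ref{lem:est}(iii), w.h.p.\ every link of every chain, and every visit by the planted particle, takes at most $60u$ steps. The chains built in Proposition \ref{prop:block} have at most $d^k/r+2\le g:=130dn$ links.

Choose heights $k=j_0<\cdots<j_L=n$ that increase by $1$ up to $k+m$ and by $m$ thereafter, stopping at $n$. Then $L\le m+n/m$. Let $j<j'$ be consecutive heights in this list, and let $B\ne B'$ be $j$-balls in one $j'$-ball. If $j\ge k+m$, Proposition \ref{prop:patch}(iii) shows that the Poisson mean in the proof of Lemma \ref{lem:cross} is now at least
\[
\tfrac\la{16}\,d^{2j-j'}\min\{1,ud^{-j'}\}\ge\tfrac\la{16}\min\{d^k,t\}=\tfrac{\la t}{16}\ge\la r .
\]
If $j<k+m$, then $j'=j+1$ and that proof applies as it stands. In both cases, with probability at least $1-3N^{-2}$, the ball $B$ wakes a block of $B'$ through chains of at most $g+1$ links. There are at most $2Nd^m=o(N^2)$ such pairs, so w.h.p.\ this holds for all of them.

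Let $G_j$ be the least number such that every block wakes its $j$-ball through chains of at most $G_j$ links. We have $G_k=0$ and $G_{j'}\le2G_j+g+1$, so $G_n\le(2^L-1)(g+1)$. Together with Lemma \ref{lem:plant}, this shows that w.h.p.
\[
\CT(\cT_{d,n})\le60u\,2^L(g+1)\le C_d\,ns\,d^{3m}2^{n/m}\le C_d\,d^3ns\,e^{(3/2+2\log2)\sqrt{\log N}},
\]
where $C_d$ depends only on $d$. The theorem follows because $3/2+2\log2<3$. \qed

\section{The lower bound on the susceptibility}\label{s:lower}
We now prove Theorem \ref{thm:1}(ii), with new parameters
\[
t:=\lfloor s/200\rfloor,\qquad\ell:=\big\lfloor\tfrac12\log_d(n/\la)\big\rfloor,\qquad M:=\lfloor3\la N\rfloor .
\]
The hypotheses give $M\to\infty$, $n/\la\to\infty$ and $n/\la\le2N$. Hence
\begin{equation}\label{e:ell}
\ell\ge\tfrac13\log_d(n/\la),\qquad1/q_\ell\le d^\ell\le\min\{t,\sqrt{2N}\}.
\end{equation}

\subsection{Reduction to independent walks}
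If $\cS(\cT_{d,n})\le t$, then the sets $R_t$ of all the particles, including the planted one, cover $\cL$. The non-planted particles give $\Pois(\la|\VV|)$ independent leaf walks, and by symmetry their starting leaves are uniform. Their union has a translation invariant law. We may therefore translate the leaf walk of the planted particle by an independent uniform element of $\cL$ without changing the probability of covering. Since $|\VV|\le2N$, w.h.p.\ there are at most $M$ walks in all. So it suffices to prove the following.

\begin{prop}\label{prop:lower}
W.h.p., $M$ independent leaf walks of $t$ steps, started at independent uniform leaves, do not cover $\cL$.
\end{prop}

\subsection{Proof of Proposition \ref{prop:lower}}
Cut each walk into \emph{pieces} at its jumps of height at least $\ell$. Write $|Q|$ for the number of distinct leaves in a piece $Q$, and let $W:=\sum_Q|Q|$, the sum being over all pieces of all $M$ walks.

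\medskip\noindent\emph{Step 1: w.h.p.\ $W\le0.18\,N\log N$.}
One walk contributes $Z:=\sum_{i=0}^tI_i$ to $W$, where $I_i$ is the indicator that $Y_i$ has not occurred earlier in its piece. Continue the walk until its last piece is complete. It then has $t+1/q_\ell$ positions on average. By Lemma \ref{lem:est}(i), each $i\le t$ with $I_i=1$ accounts on average for $\ell$ of these, namely the visits of its piece to $Y_i$. No position is counted twice, so
\[
\E Z\le(t+1/q_\ell)/\ell\le2t/\ell .
\]
Next, $\sum_{i'=i}^tI_{i'}$ is at most the value of $Z$ for the walk $Y_i,\ldots,Y_{i+t}$. That value is independent of $I_i$ and has mean $\E Z$. Thus
\[
\E Z^2\le2\sum_{i=0}^t\E\Big[I_i\sum_{i'=i}^tI_{i'}\Big]\le2(\E Z)^2 .
\]
By Chebyshev's inequality and \eqref{e:ell}, with probability at least $1-1/M$,
\[
W\le2M\,\E Z\le12\la Nt/\ell\le0.18\,N\log N .
\]

\medskip\noindent\emph{Step 2: random translations.}
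Translate each piece by its own independent uniform element of $\Gamma_\ell$. This does not change the law of the walks. Indeed, given the jump heights, the starting points and the increments between pieces are independent and uniform on subgroups containing $\Gamma_\ell$, while the increments within pieces are unaffected.

Fix one leaf $x_B$ in each $\ell$-ball $B$, and condition on the untranslated walks. A piece $Q$ in $B$ remains in $B$, and its translate contains $x_B$ with probability $|Q|/d^\ell$. This is at most $\frac12$, because $Q$ lies in an $(\ell-1)$-ball. Let $W_B$ be the sum of $|Q|$ over the pieces in $B$. Since $1-z\ge4^{-z}$ on $[0,\frac12]$, the translated pieces all miss $x_B$ with probability
\[
p_B=\prod_{Q\text{ in }B}\big(1-|Q|d^{-\ell}\big)\ge4^{-W_B/d^\ell},
\]
and these events are independent for different $B$. There are $Nd^{-\ell}\ge\sqrt{N/2}$ balls, and $0.18\log4<\frac14$. On the event of Step 1, Jensen's inequality therefore gives
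\[
\sum_Bp_B\ge Nd^{-\ell}\,4^{-W/N}\ge N^{1/4}/\sqrt2 .
\]
Hence the walks cover $\cL$ with probability at most $1/M+\exp(-N^{1/4}/\sqrt2)=o(1)$. \qed

\appendix
\section{Appendix: Jumps, returns and range of the leaf walk}

\begin{proof}[Proof of Lemma \ref{lem:walk}]
From a leaf $x$ the SRW moves to height $1$. At heights $1,\ldots,n-1$ it moves up with probability $1/(d+1)$ and down otherwise, so the gambler's ruin formula gives $q_j=(d-1)/(d^j-1)$. Given the sequence of heights, the downward steps choose children independently and uniformly. An excursion of height $j$ ends in $x+\Gamma_j$, and the first $j$ coordinates of its endpoint are the choices made in its last downward steps from heights $1,\ldots,j$. Its increment is therefore uniform on $\Gamma_j$. These laws do not depend on $x$, so the strong Markov property gives the independence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:est}]
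(i) Put $\sigma_0:=0$. Given the jump heights, if $\sigma_p\le i<\sigma_{p+1}$ then $Y_i-Y_0$ is uniform on $\Gamma_p$, so $Y_i=Y_0$ with probability $d^{-p}$. The expected number of such times $i$ is $\E\sigma_{p+1}-\E\sigma_p=d^p$. Each of $p=0,\ldots,j-1$ thus contributes exactly $1$.

(ii) In the same way, a time $i\ge\sigma_j$ is a return with conditional probability at most $d^{-j}$. Hence $\sum_{i<t}\PP[Y_i=Y_0]\le j+td^{-j}$. The number $J$ of ordered pairs $0\le i,i'<t$ with $Y_i=Y_{i'}$ therefore has mean at most $2t(j+td^{-j})$. By Cauchy--Schwarz, $|R_{t-1}|\ge t^2/J$. Now apply Markov's inequality to $J$.

(iii) Let $(X_i)$ be the SRW and let $V_i:=|\{i'<i:X_{i'}\in\cL\}|$. A step from a leaf multiplies $d^{h(X_i)/2}$ by $\sqrt d$. Any other step multiplies it on average by at most $2\sqrt d/(d+1)\le d^{-1/12}$. (The last inequality reads $2^{19}\le3^{12}$ for $d=2$, and $(d+1)d^{-7/12}$ increases for $d\ge2$.) So $d^{\,h(X_i)/2+i/12-V_i}$ is a supermartingale, with initial value at most $d^{n/2}$. By Markov's inequality,
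\[
\PP[V_{60t}\le2t]\le d^{\,n/2-3t}\le N^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:patch}]
Fix $k\le p\le n$ and $u\ge t$. Write $\sigma:=\sigma_p$ and
\[
D:=\{Y_{\sigma+i}-Y_\sigma:0\le i<t\}.
\]
This set is independent of $(\sigma,H_\sigma,Y_\sigma)$. By \eqref{e:tk} and Lemma \ref{lem:est}(ii) with $j=k$,
\[
\PP[D\not\subseteq\Gamma_k]\le tq_{k+1}\le\tfrac12,\qquad\PP[|D|\le4r]\le16rk/t=\tfrac14 .
\]
Hence the event $E:=\{\sigma\le u,\ H_\sigma=p,\ D\subseteq\Gamma_k,\ |D|>4r\}$ satisfies
\[
\PP_x[E]\ge\big(1-(1-q_p)^u\big)\Big(1-\frac{q_{p+1}}{q_p}\Big)\cdot\frac14\ge\frac1{16}\min\{1,uq_p\}.
\]
On $E$ the set $S:=Y_\sigma+D$ is contained in $R_{2u}$ and in the block of $Y_\sigma$. Given $E$ and $D$, the point $Y_\sigma$ is uniform on the $p$-ball of $x$. For $p=j'$ it lies in $B'$ with probability $d^{j-j'}$, which proves (iii).

Now take $p=k$ and $u=t$, so that $\PP_x[E]\ge1/32$. Given $E$ and $D$, each $y\in b$ belongs to $S$ with probability $|D|/d^k\ge4r/d^k$, which proves (ii). Under the same conditioning, the ratio $|S\cap A|/|S|$ lies in $[0,1]$ and has mean $|A|/d^k\ge\frac12$. It is therefore at least $\frac14$ with probability at least $\frac13$, which proves (i).
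\end{proof}

\end{document}
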